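\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\EFone}{\mathsf{EF1}}
\newcommand{\Adv}{\textsc{Advance}}

\title{\bfseries Envy-Free Division of Cakes and Graphs\\ with Few Connected Pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents who share a resource such as land or a road network want their shares to be fair and to consist of few connected pieces. One piece per agent is too much to ask. On an interval, such a division with small envy is PPAD-hard to find, and on a graph it need not exist. This work determines how many pieces are needed on graphs, and attains that number with a deterministic polynomial-time algorithm.

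For $n$ agents and any graphical cake, we compute a division with additive envy at most $\varepsilon$ and $O(n+n\log\frac1\varepsilon)$ pieces in total. This is optimal for all $\varepsilon\le 1/n^2$. The optimal rate was previously known only for two agents. If the $m\geq n$ edges of the graph are indivisible, then envy-freeness up to one good ($\EFone$) needs $\Theta(n+n\log\frac mn)$ pieces in the worst case. On the interval, our running time is polynomial in $n$ and $\log\frac1\varepsilon$, and we improve the earlier bounds of $O(n/\varepsilon)$ and $O(n^2\log\frac n\varepsilon)$ cuts. The algorithm grows connected pieces by envy-cycle elimination and rebalances the unassigned cake among the growing pieces.

The algorithm needs only monotone valuations and comparisons between bundles. As a consequence, it finds an $\EFone$ allocation for monotone valuations with $O(n^6\log^2 m)$ comparisons. This answers a recent question of Lin, Liu, Tao, and Zhou up to a logarithmic factor for fixed $n$.
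\end{abstract}

\section{Introduction}
Cake cutting is the basic model for dividing a heterogeneous resource among agents whose preferences differ. Its main fairness criterion is envy-freeness, which asks that no agent prefer another's share to her own. In many applications, a share is useful only if it is not too fragmented. Hence, along with the envy, one wants to keep the number of connected pieces small.

Formally, the cake is either the interval $[0,1]$ or, in the graphical model of Bei et al.~\cite{BESS}, the union of the edges of a connected graph. Each of the $n$ agents values the whole cake at $1$. A division is $\varepsilon$-envy-free ($\varepsilon$-$\EF$) if no agent values another share more than $\varepsilon$ above her own. Its number of pieces is the total number of connected components of the $n$ shares.

The ideal is one piece per agent. On the interval, such an envy-free division always exists \cite{Str,Su}. However, finding an approximate one is PPAD-complete \cite{KRS}, and it takes $\Omega(\varepsilon^{-1/3})$ queries already for seven agents \cite{MS}. On graphs, existence itself fails: two agents who share a star with three equally valuable edges cannot get envy below $1/3$ with one piece each.

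These obstacles lead to the question studied here. \emph{How many pieces are needed to bring the envy down to $\varepsilon$, and can that number be reached efficiently?} For two agents on a graph, Bei et al.~\cite{BESS} showed that the answer is logarithmic in $1/\varepsilon$. For $n$ agents, Yuen and Suksompong \cite{YS} obtained guarantees in which the number of pieces depends on the graph. On the interval, cutting the cake into crumbs and applying envy-cycle elimination \cite{LMMS} gives $O(n/\varepsilon)$ pieces, and consensus splitting \cite{AG} gives $O(n^2\log\frac n\varepsilon)$ pieces. We know of no earlier efficient algorithm whose number of pieces is both near-linear in $n$ and logarithmic in $1/\varepsilon$.

\paragraph{Our Results and Techniques.}
Our main result is a polynomial-time algorithm that finds an $\varepsilon$-$\EF$ division of any graphical cake with at most $7n+n\log_{3/2}\frac1\varepsilon$ pieces (Theorem~\ref{thm:graph}). Some trees require $\Omega(n\log\frac1{n\varepsilon})$ pieces, even for identical agents and unlimited computation (Theorem~\ref{thm:lower}). The two bounds match whenever $\varepsilon\le1/n^2$. For indivisible edges and envy-freeness up to one good ($\EFone$), our bounds match for all $m\ge n$, at $\Theta(n+n\log\frac mn)$ pieces.

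On the interval, the same algorithm runs in time polynomial in $n$ and $\log\frac1\varepsilon$, even for monotone Lipschitz valuations (Theorem~\ref{thm:interval}). So the hardness of connected division disappears once the average agent accepts logarithmically many intervals. For indivisible goods, the algorithm asks only $O(n^6\log^2m)$ comparisons. Lin et al.~\cite{LLTZ} asked for the comparison complexity of $\EFone$ under monotone valuations. Their best bound for this case was $O(n^2m)$, against a lower bound of $\Omega(\log m)$.

Our starting point is an idea of Barman and Kulkarni \cite{BK}, who brought envy-cycle elimination into connected cake division. Working with modified valuations, they repeatedly extend an unenvied piece into the unassigned cake next to it. The piece stays connected and the envy stays small. They use this process once, to close a single gap.

We use this process to allocate the whole cake. Every bundle has a private \emph{reserve} into which it grows. When a bundle runs out, it takes over a connected part of another bundle's reserve, as in work stealing \cite{BL}. Only these transfers create new pieces, and every $n$ transfers shrink the reserves by a constant factor.

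Growing the bundles one good at a time would take $\Omega(m)$ steps, so we need a way to skip ahead. For this we use a different modification of the valuations, in which each new good is shown to the agents one at a time. A vector of bundle sizes is then \emph{clearing} if the agents' favorite bundles are distinct. The clearing vectors have a greatest element, and at any other vector the agents' demands point towards it on balance. This lets us run $n$ noisy binary searches simultaneously.

\paragraph{Additional Related Work.}
The algorithm of \cite{BK} builds on the interval-growing method of Arunachaleswaran et al.~\cite{ABKR}. With one piece per agent on a general graph, Yuen and Suksompong \cite{YS} obtain envy $1/2$. Igarashi \cite{Iga} proved that connected $\EFone$ allocations exist on paths. Aziz \cite{Aziz} gives a polynomial-query protocol for exact envy-freeness with additive valuations, which does not aim at few pieces.

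Oh et al.~\cite{OPS} initiated the study of the query complexity of $\EFone$ and gave a polylogarithmic bound for three monotone agents. Bu et al.~\cite{BLLST} introduced the comparison model. For additive valuations, $O(n^8\log m)$ comparisons suffice \cite{LLTZ}, as do $O(n^5\log^2m)$ value queries \cite{DI}. Identical monotone valuations are treated in \cite{YaS}.

Our clearing vectors are discrete versions of equilibria in unit-demand markets \cite{DG,AJM}, written as cutoffs in the manner of \cite{AL}. The trimming routine of Aziz \cite{Aziz} computes a continuous equilibrium of this kind by taking medians over all $n!$ assignments, using value and cut queries. Our search also uses medians, but it needs only comparisons and polynomial time. Its weight updates come from binary search with errors \cite{RMKWS,KK}. Our lower bound extends the two-agent ternary-tree example of \cite{BESS}.

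\section{Notation and Preliminaries}
There are $n\ge2$ agents. In the discrete setting, they share a set $M$ of $m$ indivisible goods. Agent $i$ has a \emph{monotone} valuation $v_i$, that is, $v_i(A)\le v_i(B)$ whenever $A\subseteq B$. A \emph{comparison query} asks whether $v_i(A)\ge v_i(B)$. When the goods are the edges of a connected graph $G$, a set of goods is \emph{connected} if it forms a connected subgraph. As in \cite{BESS,YS}, different agents may share a vertex.

In a \emph{graphical cake}, each edge of $G$ is a divisible segment; the interval is the case of a single edge. Unless stated otherwise, cake valuations are nonnegative, additive, nonatomic, and normalized to total value $1$. They are accessed by Robertson-Webb queries. An evaluation query returns the value of a segment. A cut query returns the first point at which a segment with a given start reaches a given value.

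On the interval, we also consider monotone valuations on finite unions of intervals. Such a valuation is \emph{$L$-Lipschitz} if adding an interval of length $\ell$ to a set raises its value by at most $L\ell$.

\paragraph{Allocations.}
An allocation $(A_1,\dots,A_n)$ is a partition of the goods, or of the cake, in which agent $i$ receives $A_i$. In a partial allocation, some goods may be unassigned. The \emph{pieces} of an allocation are the connected components of the sets $A_i$, counted over all agents.

\paragraph{Approximate Envy-Freeness.}
We use the two standard relaxations.

\begin{definition}[$\varepsilon$-$\EF$]
For $\varepsilon\in(0,1)$, an allocation is $\varepsilon$-$\EF$ if $v_i(A_i)\ge v_i(A_k)-\varepsilon$ for all agents $i,k$.
\end{definition}

\begin{definition}[$\EFone$]
A (partial) allocation is $\EFone$ if, for all agents $i,k$ with $A_k\neq\emptyset$, some good $g\in A_k$ satisfies $v_i(A_i)\ge v_i(A_k\setminus\{g\})$.
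\end{definition}

\section{Algorithm for Envy-Free Division with Few Pieces}\label{sec:main}
This section develops one algorithm for indivisible goods and then applies it to graphs and cakes. All the geometry that the algorithm needs is contained in the following structure.

\begin{definition}[Hierarchy]
Let every good have a positive size, let $s(X)$ be the total size of a set $X$, and write $S=s(M)$. A \emph{hierarchy} is an ordered binary tree whose nodes are sets of goods, with root $M$ and with the singletons as leaves. Every internal node $X$ has $s(X)\ge1$. It is the disjoint union of its first and second child, each of which has size at most $\frac23s(X)$.
\end{definition}

We order the goods as the leaves appear from left to right, and call a prefix of a node a \emph{block}. By scaling the sizes up, we may assume $S\ge n$. Every node other than the root has size at least $1/3$, so $m\le3S$. The next claim is proved in Appendix~\ref{app}.

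\begin{claim}\label{clm:hier}
\textup{(a)} The edges of a connected graph, with unit sizes, have a hierarchy in which every block is connected.
\textup{(b)} A graphical cake can be cut into connected goods, each worth at most $\varepsilon$ to every agent, that have a hierarchy with $S=n/\varepsilon$ in which every block is connected.
The first hierarchy can be computed in time polynomial in the size of the graph, and the second in time polynomial also in $n$ and $1/\varepsilon$.
\end{claim}

The algorithm maintains $n$ bundles, which are not tied to particular agents. Bundle $j$ has a list $L_j$ of goods, and the lists partition $M$. Write $L_j[x]$ for the set of the first $x$ goods of $L_j$. Bundle $j$ also has an integer \emph{position} $p_j$ between $0$ and its \emph{capacity} $c_j=n|L_j|$. We modify the valuations as follows:
\begin{equation}\label{eq:view}
\widehat v_i(j,p_j)=v_i\Big(L_j\Big[\Big\lfloor\frac{p_j+n-i}{n}\Big\rfloor\Big]\Big).
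\end{equation}
The set in \eqref{eq:view} is agent $i$'s \emph{view} of bundle $j$. It has $\lfloor p_j/n\rfloor$ or $\lceil p_j/n\rceil$ goods. Raising $p_j$ by one adds a good to the view of exactly one agent.

At a vector $p$ of positions, agent $i$ \emph{prefers} bundle $j$ to bundle $k$ if $\widehat v_i(j,p_j)>\widehat v_i(k,p_k)$. Ties go to the bundle that comes first in the order $i,i+1,\dots,n,1,\dots,i-1$. One comparison query decides such a preference. Monotonicity gives the following property:
\begin{equation}\label{eq:mono}
\text{if $i$ prefers $j$ to $k$ at $p$, and $q_j\ge p_j$ and $q_k\le p_k$, then $i$ prefers $j$ to $k$ at $q$.}
\end{equation}

\begin{definition}[Clearing Vectors]
Each agent \emph{demands} the bundle she prefers to all others. Let $d_p(j)$ be the number of agents who demand bundle $j$ at $p$. The vector $p$ is \emph{clearing} if $d_p(j)=1$ for all $j$.
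\end{definition}

The zero vector is clearing, since there agent $i$ demands bundle $i$. We call the first $\lceil p_j/n\rceil$ goods of $L_j$ \emph{opened}. The remaining goods of $L_j$ form the \emph{reserve} $R_j$. Bundle $j$ is \emph{exhausted} if $p_j=c_j$; its reserve is then empty.

\begin{claim}\label{clm:ef1}
If $p$ is clearing, then giving each agent the opened goods of the bundle she demands yields an $\EFone$ partial allocation.
\end{claim}
\begin{proof}
An agent receives a superset of her view of the bundle she demands. She values this view at least as much as her view of any other bundle $k$. The latter contains all opened goods of $k$, except possibly the last one.
\end{proof}

We next adapt cycle elimination to clearing vectors. Write $\mathbf 1_J$ for the indicator vector of a set $J$ of bundles, and $e_j=\mathbf 1_{\{j\}}$.

\begin{lemma}\label{lem:cycle}
Let $p$ be clearing, and let $U$ be a nonempty set of bundles that are not exhausted. Then at least one of the following holds.
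\begin{itemize}
\item[(i)] The vector $p+\mathbf 1_J$ is clearing for some nonempty $J\subseteq U$.
\item[(ii)] For some $j\in U$, an agent who demands a bundle outside $U$ at $p$ demands $j$ at $p+e_j$.
\end{itemize}
If $U$ contains all bundles, then \textup{(i)} holds, and $J$ can be found with $O(n^2)$ comparisons.
\end{lemma}
\begin{proof}
For $j\in U$, let $a_j$ be the agent whose view changes when $p_j$ is raised by one. Let $h(j)$ be the bundle she demands at $p$. At $p+e_j$, she demands either $h(j)$ or $j$, and the other agents' demands are unchanged. If she still demands $h(j)$, then (i) holds with $J=\{j\}$.

So assume that $a_j$ switches from $h(j)$ to $j$, for every $j\in U$. If some $h(j)$ lies outside $U$, then (ii) holds. Otherwise $h$ maps $U$ into $U$, and hence has a cycle $J$. The agents $a_j$ with $j\in J$ are distinct, because they demand distinct bundles at $p$. Thus $a_j$ has the same views at $p+\mathbf 1_J$ as at $p+e_j$, and she demands $j$. These agents previously demanded the bundles $h(J)=J$, and no other agent's views change. Hence $p+\mathbf 1_J$ is clearing.

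When $U$ contains all bundles, (ii) is impossible, and the argument above finds $J$.
\end{proof}

\subsection{Piece Growing and Reserve Transfers}
For a nonempty reserve $R_j$, let $X_j$ denote the smallest node of the hierarchy that contains it. Algorithm~\ref{alg:main} alternates between two operations. If no bundle is exhausted, it calls $\Adv$, which moves to a larger clearing vector at which some bundle is exhausted. If a bundle is exhausted, it receives the second child of a largest node $X_k$.

\begin{algorithm}[ht]
\caption{Division with few pieces}\label{alg:main}
\textbf{Input:} A hierarchy on $M$ and comparison access to $n$ monotone valuations.\\
\textbf{Output:} A complete allocation.
\begin{algorithmic}[1]
\STATE Let $L_1$ be all of $M$ in left-to-right order, let the other lists be empty, and set $p=0$.
\WHILE{some reserve has at least two goods}
\IF{some bundle $j$ is exhausted}
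\STATE Among the bundles $k$ with $|R_k|\ge2$, choose one that maximizes $s(X_k)$.
\STATE\label{line:transfer} \emph{Transfer:} move the second child of $X_k$ from the end of $L_k$ to the end of $L_j$.
\ELSE
\STATE $p\gets\Adv(p)$.
\ENDIF
\ENDWHILE
\STATE\label{line:round} Give each agent the opened goods of the bundle she demands.
\STATE\label{line:finish} While a good is unassigned, rotate bundles along envy cycles until some bundle is unenvied, and add the good to that bundle.
\end{algorithmic}
\end{algorithm}

The procedure $\Adv$ (Algorithm~\ref{alg:adv}) keeps the lists fixed. Given a clearing vector $p$, it searches the box $\mathcal B=\prod_j\{p_j,\dots,c_j\}$. For each bundle $j$ it keeps weights $w_j$ on $\{p_j,\dots,c_j\}$. A \emph{median} $\mu_j$ is a value such that the values below it carry at most half of the weight, and so do the values above it.

In each round, the procedure places \emph{bets} on some bundles. The \emph{winning values} of a down bet on $j$ are those below $\mu_j$, and the winning values of an up bet are those above $\mu_j$. Every bet has a positive stake. Roughly, the procedure bets that overdemanded bundles are too large and undemanded bundles are too small.

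\begin{algorithm}[ht]
\caption{$\Adv(p)$}\label{alg:adv}
\textbf{Input:} A clearing vector $p$.\\
\textbf{Output:} A clearing vector $q\in\mathcal B$ with $q_j=c_j$ for some $j$.
\begin{algorithmic}[1]
\STATE Set all weights to $1$, and set $\eta=1/(4n^2)$.
\LOOP
\STATE Let $\mu_j$ be a median of $w_j$, for each $j$, and set $q=\mu$.
\STATE\label{line:raise} While some $j$ has $d_q(j)=0$ and $q_j=\mu_j<c_j$, set $q_j=\mu_j+1$.
\STATE Let $E=\{j: d_q(j)=0,\ q_j=\mu_j+1\}$ and $Z=\{j:d_q(j)=0,\ q_j=\mu_j=c_j\}$.
\IF{$E=Z=\emptyset$}
\STATE If $q_j=c_j$ for some $j$, \textbf{return} $q$.
\STATE\label{line:cyc} Find a nonempty $J$ with $q+\mathbf 1_J$ clearing (Lemma~\ref{lem:cycle}). Place an up bet of stake $1$ on one bundle of $J$.
\ELSE
\STATE Place a down bet of stake $d_q(j)-1$ on each $j$ with $d_q(j)\ge2$.
\STATE Place an up bet on each $j\in E$, of stake $1$ if $Z\ne\emptyset$, and of stake $1+1/|E|$ otherwise.
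\ENDIF
\STATE For each bet, say on $j$ with stake $y$, multiply $w_j$ by $1+\eta y$ on the winning values and by $1-\eta y$ on all other values.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

After Line~\ref{line:raise}, every undemanded bundle lies in $E\cup Z$. So if both sets are empty, then $q$ is clearing. In particular, any vector that $\Adv$ returns is as specified.

\subsection{Runtime Analysis}
We first bound the cost of one call to $\Adv$. Throughout this analysis, fix a clearing vector $p^*\in\mathcal B$ with the largest sum of coordinates. One exists, because $p$ is clearing. For $q\in\mathcal B$, define
\[
W(q)=\{j:q_j>p^*_j\}.
\]
The next lemma shows that this set is overdemanded.

\begin{lemma}\label{lem:over}
Let $q\in\mathcal B$ and $W=W(q)$.
\begin{itemize}
\item[(a)] If $W\subseteq W'\subseteq\{j:q_j\ge p^*_j\}$, then $\sum_{j\in W'}(d_q(j)-1)\ge0$.
\item[(b)] If $W\ne\emptyset$, then $\sum_{j\in W}(d_q(j)-1)\ge1$.
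\end{itemize}
In particular, every clearing vector $q\in\mathcal B$ satisfies $q\le p^*$.
\end{lemma}
\begin{proof}
We have $q_j\ge p^*_j$ for $j\in W'$, and $q_k\le p^*_k$ for $k\notin W'$. By \eqref{eq:mono}, each of the $|W'|$ agents who demand a bundle of $W'$ at $p^*$ also demands a bundle of $W'$ at $q$. This proves (a).

For (b), note that $p^*_j<q_j\le c_j$ for all $j\in W$. So Lemma~\ref{lem:cycle} applies to $p^*$ with $U=W$. Its first outcome would contradict the choice of $p^*$. Hence some agent demands a bundle outside $W$ at $p^*$, and demands a bundle $j\in W$ at $p^*+e_j$. Since $q_j\ge p^*_j+1$, property \eqref{eq:mono} shows that at $q$ she prefers $j$ to every bundle outside $W$. She is therefore an additional agent who demands a bundle of $W$ at $q$.
\end{proof}

We say that a bet on bundle $j$ \emph{wins} if $p^*_j$ is one of its winning values, and \emph{loses} otherwise. The \emph{gain} of a round is the total stake of its winning bets minus the total stake of its losing bets.

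\begin{lemma}\label{lem:gain}
In every round that does not return, the gain is at least $1$, and the squares of the stakes sum to at most $2n^2$.
\end{lemma}
\begin{proof}
Let $q$ be the vector after Line~\ref{line:raise}. Write $W=W(q)$ and $d_j=d_q(j)$. Set $\sigma_j=1$ for $j\in W$, and $\sigma_j=-1$ otherwise.

When an undemanded bundle is raised, only one agent's view changes, so at most one agent then demands it. Raising other bundles cannot bring it new demand. Hence every bundle with $d_j\ge2$ has $q_j=\mu_j$, and a down bet on it wins exactly when $j\in W$. A bundle $j\in E$ has $q_j=\mu_j+1$, so an up bet on it wins exactly when $j\notin W$. Also note that $\sum_j(d_j-1)=0$. We distinguish three cases.

\smallskip\noindent
\emph{Case 1: $E=Z=\emptyset$.} The vector $q+\mathbf 1_J$ of Line~\ref{line:cyc} is clearing and lies in $\mathcal B$. By Lemma~\ref{lem:over}, $p^*_j>q_j\ge\mu_j$ for all $j\in J$. The only bet wins, and the gain is $1$.

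\smallskip\noindent
\emph{Case 2: $Z\ne\emptyset$.} We have $\sum_{j\notin Z}(d_j-1)=|Z|$, so the gain equals
\[
\sum_{j\notin Z}(d_j-1)\sigma_j=2\sum_{j\in W\setminus Z}(d_j-1)-|Z|.
\]
Every $j\in Z$ has $q_j=c_j\ge p^*_j$. Lemma~\ref{lem:over}(a), with $W'=W\cup Z$, thus gives $\sum_{j\in W\setminus Z}(d_j-1)\ge|Z|$. The gain is at least $|Z|\ge1$.

\smallskip\noindent
\emph{Case 3: $Z=\emptyset$ and $E\ne\emptyset$.} The gain equals
\[
\sum_j(d_j-1)\sigma_j-\frac1{|E|}\sum_{j\in E}\sigma_j
=2\sum_{j\in W}(d_j-1)-\frac1{|E|}\sum_{j\in E}\sigma_j .
\]
If $W=\emptyset$, this is $1$. Otherwise it is at least $2-1=1$, by Lemma~\ref{lem:over}(b).

\smallskip
Finally, the stakes of the down bets sum to at most $n-1$. The squared stakes of the up bets sum to at most $n+2$, since $|E|(1+1/|E|)^2\le n+2$ for $1\le|E|\le n-1$. The second assertion follows from $(n-1)^2+n+2\le2n^2$.
\end{proof}

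\begin{lemma}\label{lem:adv}
A call to $\Adv$ returns after at most $8n^3\ln(nm+1)+1$ rounds, and makes $O(n^5\log S)$ comparisons.
\end{lemma}
\begin{proof}
The winning values of a bet on $j$ carry at most half of the weight of $w_j$. So the total weight of $w_j$ never increases, and it starts at no more than $nm+1$. Therefore, the potential $\Phi=\sum_j\ln w_j(p^*_j)$ starts at $0$ and never exceeds $n\ln(nm+1)$.

Each bundle carries at most one bet per round. Every stake is at most $\max\{2,n-1\}$, so $\eta y\le1/2$. We use Lemma~\ref{lem:gain} and the inequality $\ln(1+x)\ge x-x^2$, valid for $|x|\le1/2$. They show that a round that does not return raises $\Phi$ by at least
\[
\eta-2n^2\eta^2=\frac1{8n^2}.
\]
This bounds the number of rounds.

In a round, the demands at $\mu$ are found with $n(n-1)$ comparisons. Each of the at most $n$ raises costs at most one more, and Line~\ref{line:cyc} costs $O(n^2)$. Since $m\le3S$ and $n\le S$, we have $\log(nm+1)=O(\log S)$.
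\end{proof}

We turn to Algorithm~\ref{alg:main}, and first check that the transfers are well defined.

\begin{lemma}\label{lem:inv}
Throughout the while-loop of Algorithm~\ref{alg:main}, the following hold.
\begin{itemize}
\item[(a)] The vector $p$ is clearing.
\item[(b)] Each list is a concatenation of blocks. After $\tau$ transfers, there are $\tau+1$ blocks in total.
\item[(c)] If $R_j\ne\emptyset$, then $R_j$ is a suffix of $X_j$, and $X_j$ is a suffix of the last block of $L_j$.
\end{itemize}
\end{lemma}
\begin{proof}
All three statements hold initially. We use the following observation: if a nonempty set is a suffix of a node $X$, then it is a suffix of the smallest node containing it, and that node is a suffix of $X$.

A call to $\Adv$ leaves the lists unchanged, returns a clearing vector, and replaces each reserve by a suffix of it. So it preserves (a)--(c).

Now consider a transfer from $k$ to $j$. The node $X_k$ is internal, because $|R_k|\ge2$. By minimality, $R_k$ lies in neither child of $X_k$. Being a suffix of $X_k$, it consists of a nonempty suffix of the first child and all of the second child. Thus the second child is at the end of $L_k$, and none of its goods is opened. Removing it from $L_k$ changes no view. Appending it to $L_j$ changes no view either, so (a) is preserved.

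The last block of $L_k$ loses a suffix and remains a block, while $L_j$ gains one block. This gives (b). Finally, $R_k$ is now a suffix of the first child, which ends $L_k$, and $R_j$ is the second child. This gives (c).
\end{proof}

\begin{lemma}\label{lem:transfers}
Algorithm~\ref{alg:main} makes at most $5n+n\log_{3/2}(S/n)$ transfers.
\end{lemma}
\begin{proof}
Let $S_t=(2/3)^tS$. A transfer has \emph{scale} $t$ if the node it splits has size in $(S_{t+1},S_t]$. Internal nodes have size at least $1$, so only the scales $0\le t\le\log_{3/2}S$ occur.

Fix a scale $t$ that occurs, and call bundle $j$ \emph{large} if $|R_j|\ge2$ and $s(X_j)>S_{t+1}$. The nodes $X_j$ lie in different lists, so they are disjoint. Hence at most $\min\{n,S/S_{t+1}\}=\min\{n,(3/2)^{t+1}\}$ bundles are large at any time.

At the first transfer of scale $t$, every bundle with $|R_j|\ge2$ has $s(X_j)\le S_t$, because the algorithm splits a largest node. A call to $\Adv$ can only shrink the nodes $X_j$. A transfer leaves both of its bundles with nodes of size at most $2/3$ of the size of the split node. So from this time on, no bundle becomes large, and every transfer of scale $t$ reduces the number of large bundles. Thus scale $t$ has at most $\min\{n,(3/2)^{t+1}\}$ transfers.

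The scales with $(3/2)^{t+1}\le n$ contribute a geometric sum of at most $3n$. There are at most $\log_{3/2}(S/n)+2$ other scales, and each contributes at most $n$.
\end{proof}

\subsection{Fairness Guarantee}
We now combine these lemmas into the general guarantee.

\begin{theorem}\label{thm:main}
Given a hierarchy of total size $S\ge n$ and any $n$ monotone valuations, Algorithm~\ref{alg:main} computes an $\EFone$ allocation that consists of at most $7n+n\log_{3/2}(S/n)$ blocks in total. It is deterministic, makes $O(n^6\log^2S)$ comparison queries, and runs in time polynomial in $n$ and $m$.
\end{theorem}
\begin{proof}
Each call to $\Adv$ exhausts a bundle, so it is followed by a transfer or by the end of the while-loop. By Lemma~\ref{lem:transfers}, there are $O(n\log S)$ calls. By Lemma~\ref{lem:adv}, they make $O(n^6\log^2S)$ comparisons in total. The weights are rationals with polynomially many bits, so the running time is polynomial.

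By Lemma~\ref{lem:inv}(a) and Claim~\ref{clm:ef1}, the partial allocation of Line~\ref{line:round} is $\EFone$. Each reserve then has at most one good, so at most $n$ goods are unassigned. Line~\ref{line:finish} is the procedure of Lipton et al.~\cite{LMMS}. It preserves $\EFone$, because a rotation lowers no agent's value, and because any envy created by the new good vanishes when that good is removed. It needs $O(n^3)$ comparisons per good.

A prefix of a block is a block, and so is a single good. By Lemma~\ref{lem:inv}(b), the final allocation has at most $\tau+1+n$ blocks, where $\tau$ is the number of transfers. Lemma~\ref{lem:transfers} completes the proof.
\end{proof}

Our first application is to graphs.

\begin{theorem}\label{thm:graph}
Let $G$ be a connected graph.
\begin{itemize}
\item[(a)] Suppose that the $m\ge n$ edges of $G$ are indivisible goods, and that the valuations are monotone. Then an $\EFone$ allocation with at most $7n+n\log_{3/2}(m/n)$ pieces can be computed in polynomial time.
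\item[(b)] Suppose that $G$ is a graphical cake. Then an $\varepsilon$-$\EF$ allocation with at most $7n+n\log_{3/2}(1/\varepsilon)$ pieces can be computed in time polynomial in $n$, $1/\varepsilon$, and the size of $G$.
\end{itemize}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} to the hierarchies of Claim~\ref{clm:hier}. Blocks are connected, so there are no more pieces than blocks. In (b), every good is worth at most $\varepsilon$, so $\EFone$ implies $\varepsilon$-$\EF$.
\end{proof}

In (b), every agent receives value at least $1/n-\varepsilon$. Hence, running the algorithm with $\varepsilon/(2n)$ in place of $\varepsilon$ gives the multiplicative guarantee $v_i(A_k)\le(1+\varepsilon)v_i(A_i)$ with $O(n\log\frac n\varepsilon)$ pieces.

On a path, the hierarchy need not be written down. This yields logarithmic running times.

\begin{theorem}\label{thm:interval}
The following can be computed deterministically.
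\begin{itemize}
\item[(a)] For $m\ge n$ goods in any fixed order and monotone valuations: an $\EFone$ allocation into $O(n+n\log\frac mn)$ intervals, with $O(n^6\log^2m)$ comparisons and in time polynomial in $n$ and $\log m$.
\item[(b)] For the interval cake and monotone $L$-Lipschitz valuations, with $L\geq1$: an $\varepsilon$-$\EF$ allocation with $O(n+n\log\frac L\varepsilon)$ cuts, using comparisons, in time polynomial in $n$ and $\log\frac L\varepsilon$.
\item[(c)] For the interval cake and additive valuations: an $\varepsilon$-$\EF$ allocation with $O(n+n\log\frac1\varepsilon)$ cuts, using Robertson-Webb queries, in time polynomial in $n$ and $\log\frac1\varepsilon$.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), use unit sizes and split each interval of $k\ge2$ goods into intervals of $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$ goods. Since $\lceil k/2\rceil\le2k/3$, this is a hierarchy, and its blocks are intervals. Every list and every queried set is stored as $O(n\log m)$ intervals. Every $w_j$ is a step function that gains at most one step per round. So all operations take time polynomial in $n$ and $\log m$.

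For (b), cut the cake into $m=\max\{n,\lceil L/\varepsilon\rceil\}$ equal cells and apply (a). Removing one cell from a set lowers its value by at most $\varepsilon$.

For (c), let $K=\lceil1/\varepsilon\rceil$. For $0<t<K$, the $t$-th \emph{mark} of an agent is the first point at which her value of the prefix reaches $t/K$. Sort all marks, breaking ties by agent. They cut the cake into $m=n(K-1)+1$ cells, possibly of length zero, each worth at most $\varepsilon$ to everyone. We apply (a) to these cells, locating marks only when needed.

Any given mark costs one cut query. Its rank in the sorted order is found by one binary search per agent. Hence the mark of a given rank is found with $O(n^2\log^2K)$ cut queries, by a further binary search per agent. A comparison involves $O(n\log m)$ intervals, so we can answer it by locating their endpoints and evaluating them.
\end{proof}

The comparison model is sometimes defined so that the answer is arbitrary when the two values are equal. Our bounds persist in that model, at a small cost; the proof is in Appendix~\ref{app}.

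\begin{claim}\label{clm:ties}
Theorem~\textup{\ref{thm:main}} holds even if ties are answered adversarially, with the number of queries multiplied by $O(\log(n\log S))$.
\end{claim}

\section{A Matching Lower Bound on Trees}\label{sec:lower}
This section shows that the number of pieces in Theorem~\ref{thm:graph} has the right order. In our instances, every agent needs value close to $3^h/2$, whereas each piece contributes only a few powers of three.

\begin{lemma}\label{lem:ternary}
Let $h$ be an integer. If $x$ is a sum of at most $b$ terms of the form $\pm3^k$, with integers $k\ge0$, then $|x-3^h/2|>3^{h-b-1}$.
\end{lemma}
\begin{proof}
Process the exponents in increasing order. If the net coefficient of $3^k$ is $a$, write $a=3a'+r_k$ with $r_k\in\{-1,0,1\}$, and carry $a'$ to the next exponent. Since $|a'|+|r_k|\le|a|$, this gives $x=\sum_kr_k3^k$ with at most $b$ nonzero digits. Set $r_k=0$ for $k<0$.

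Some $k\in\{h-b-1,\dots,h-1\}$ has $r_k=0$. Then $x$ is at distance less than $3^k/2$ from a multiple of $3^{k+1}$. On the other hand, $3^h/2$ is an odd multiple of $3^{k+1}/2$. Therefore $|x-3^h/2|>3^{k+1}/2-3^k/2=3^k\geq3^{h-b-1}$.
\end{proof}

A \emph{branch of order $k$} is an edge with a complete ternary tree of depth $k$ below it. Each of its $3^k$ lowest edges has value $1$, spread uniformly, and its other edges have value $0$. For $h\ge1$, let $T_{n,h}$ consist of a root with $\lfloor n/2\rfloor$ branches of order $h$. If $n$ is odd, we also attach one branch of each order $0,\dots,h-1$. All agents share this additive valuation.

The total value $V$ of $T_{n,h}$ is $n3^h/2$ for even $n$, and $(n3^h-1)/2$ for odd $n$. A branch of order $k$ has fewer than $\frac32 3^k$ edges, so the tree has fewer than $n3^h$ edges.

\begin{lemma}\label{lem:lower}
Consider a division of $T_{n,h}$, in which edges may be cut, such that the values of any two shares differ by at most $1$. Then it has at least $n(h-6)/36$ pieces.
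\end{lemma}
\begin{proof}
Let $P$ be the number of pieces. Subdivide the tree so that every edge has one owner. For an edge $e$, let $u(e)$ be the value of $e$ together with everything below it. This number lies in $[0,1]$ if $e$ is part of a lowest edge, and is a power of three otherwise.

Call $e$ a \emph{switch} if it is incident to the root, or if its owner differs from the owner of the edge just above it. The value of an edge is $u(e)$ minus the sum of $u$ over the edges just below it. Summing over the edges of agent $i$, we obtain
\[
v(A_i)=\sum_{\text{switches }e\text{ owned by }i}u(e)\;-\sum_{\substack{\text{switches }e\text{ just below}\\ \text{an edge owned by }i}}u(e).
\]
Let $b_i$ be the number of terms on the right.

The value $v(A_i)$ is within $1$ of $V/n$, and hence within $2$ of $3^h/2$. Dropping the terms that come from lowest edges changes the sum by at most $b_i$. Lemma~\ref{lem:ternary} now gives $3^{h-b_i-1}<b_i+2\le3^{b_i+1}$. Therefore $b_i\ge(h-1)/2$ for every agent $i$.

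The root has degree at most $n/2+nh/3$, since the $h$ extra branches occur only when $n\ge3$. Each edge at the root contributes one term. Every other switch contributes two terms, and hangs from the highest vertex of its piece. A vertex other than the root has at most three edges below it, so there are at most $3P$ such switches. Consequently,
\[
\frac{n(h-1)}2\le\sum_ib_i\le\frac n2+\frac{nh}3+6P,
\]
which gives $P\ge n(h-6)/36$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\ge2$, the following hold with identical additive valuations.
\begin{itemize}
\item[(a)] For every $m\ge n$, there is a tree with at most $m$ edges on which every $\EFone$ allocation has $\Omega(n+n\log\frac mn)$ pieces.
\item[(b)] For every $\varepsilon<1/n$, there is a graphical cake on which every $\varepsilon$-$\EF$ allocation has $\Omega(n+n\log\frac1{n\varepsilon})$ pieces.
\end{itemize}
Hence, the worst-case number of pieces is $\Theta(n+n\log\frac mn)$ for $\EFone$, and is $\Theta(n\log\frac1\varepsilon)$ for $\varepsilon$-$\EF$ with $\varepsilon\le1/n^2$.
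\end{theorem}
\begin{proof}
Let $h=\lfloor\log_3\frac mn\rfloor$ in (a), and $h=\lfloor\log_3\frac1{n\varepsilon}\rfloor$ in (b). If $h<12$, take a path with $n$ equally valuable edges. Every agent must receive a nonempty share, so there are at least $n$ pieces.

If $h\ge12$, take $T_{n,h}$. In (a), it has at most $m$ edges, each of value at most $1$. So the shares of an $\EFone$ allocation differ by at most $1$. In (b), normalize the values by $V\le1/\varepsilon$. In the original units, the shares of an $\varepsilon$-$\EF$ allocation again differ by at most $1$. Lemma~\ref{lem:lower} gives at least $nh/72$ pieces in both cases.

The last assertion follows from Theorem~\ref{thm:graph}, since $\log\frac1{n\varepsilon}\ge\frac12\log\frac1\varepsilon$ when $\varepsilon\le1/n^2$.
\end{proof}

\noindent\emph{Remark.} If efficiency is not required, a bound of $O(\log m)$ pieces per agent also follows by applying Igarashi's theorem \cite{Iga} to the left-to-right order of the hierarchy. Indeed, every interval of that order is a union of $O(\log m)$ nodes. However, this route requires solving the connected problem on a path, which is the hard problem that Algorithm~\ref{alg:main} avoids.

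\section{Conclusion and Future Work}
We determined the number of connected pieces that approximate envy-freeness requires on graphs, up to constant factors, for indivisible edges and for cakes with $\varepsilon\le1/n^2$. A deterministic polynomial-time algorithm attains this number. On the interval, the same algorithm shows that $O(n+n\log\frac1\varepsilon)$ cuts remove the computational hardness of connected division.

Three questions remain. First, our lower bound uses branching and says nothing about the interval, where an efficient algorithm with $O(n)$ cuts for every $\varepsilon$ is not ruled out. Second, our algorithm bounds the total number of pieces, and it would be useful to bound the number for each agent. Third, for monotone valuations and fixed $n$, a logarithmic factor separates our comparison bound from the lower bound of $\Omega(\log m)$.

\appendix
\section{Missing Proofs from Section~\ref{sec:main}}\label{app}

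\begin{proof}[Proof of Claim~\ref{clm:hier}]
Fix a spanning tree of $G$. For each edge outside it, replace one endpoint by a new leaf. The result is a tree, and each of its connected sets is connected in $G$. So we may assume that $G$ is a tree.

We use a standard splitting step; see \cite{BESS}. Let $X$ be a subtree in which every edge has size at most $s(X)/3$. Root it anywhere, and take a deepest vertex $z$ such that the edges below $z$ have total size at least $s(X)/3$. Each branch at $z$, meaning an edge to a child together with everything below it, has size less than $2s(X)/3$. If some branch has size at least $s(X)/3$, select it. Otherwise, select branches one by one until their total size reaches $s(X)/3$. In both cases, the selected set and its complement in $X$ are connected, and each has size at most $2s(X)/3$.

For (a), apply this step recursively to the sets with at least three edges, and split sets of two edges into single edges.

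For (b), define $s(X)=\frac1\varepsilon\sum_iv_i(X)$, so that $S=n/\varepsilon$. Using cut queries, subdivide the edges until each is worth at most $\varepsilon/(3n)$ to every agent. Each edge then has size at most $1/3$. Apply the splitting step recursively to the sets of size greater than $1$, and let the final sets be the goods. Each good is connected and is worth at most $\varepsilon$ to every agent.

It remains to order the children. We give each node $X$ an \emph{entry vertex} that belongs to it, choosing arbitrarily for the root. The first child of $X$ is a child that contains the entry vertex of $X$, and it inherits this vertex. The entry vertex of the second child is a vertex shared by the two children; one exists because $X$ is connected.

By induction from the leaves, every nonempty prefix of a node is connected and contains its entry vertex. Indeed, such a prefix is either a prefix of the first child, or the whole first child together with a nonempty prefix of the second. In the latter case, the two parts meet at the entry vertex of the second child.
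\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:ties}]
Call a pair $(j,A)$, consisting of a bundle index and a set of goods, an \emph{option}. Our analysis applies whenever each agent $i$ answers according to a fixed strict ranking of the options with three properties:
\begin{itemize}
\item an option of strictly higher value ranks higher;
\item $(j,A)$ ranks above $(j,B)$ whenever $A\supsetneq B$;
\item $(i,\emptyset)$ ranks above $(k,\emptyset)$ for all $k\ne i$.
\end{itemize}
The first property gives Claim~\ref{clm:ef1}, the second gives \eqref{eq:mono}, and the third makes the zero vector clearing. In Line~\ref{line:finish}, we define envy by the rankings. A bundle that is unenvied in this sense is also unenvied in value.

We build such a ranking as the algorithm runs. For agent $i$, start with a sequence of the $n$ options $(k,\emptyset)$, with $(i,\emptyset)$ highest. When a new option $(j,A)$ is needed, it must go above all listed $(j,B)$ with $B\subsetneq A$, and below all listed $(j,C)$ with $C\supsetneq A$. There is such a place, since each such $B$ is contained in each such $C$. Insert the option by binary search within the permitted range. Its order relative to each new neighbor is supported either by monotonicity or by an answer to a query. So the sequence stays sorted by value.

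Any sequence built in this way extends to a ranking of all options, by inserting the remaining ones in the same manner. Thus every finite part of the execution is also an execution on fixed rankings, and the bounds of Theorem~\ref{thm:main} apply to it. In particular, only $O(n^6\log^2S)$ options are ever inserted, and each insertion costs $O(\log(n\log S))$ queries.
\end{proof}

\end{document}
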